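\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\begin{document}
\title[Type III$_1$ Factors with Exotic $\tau$-Invariants]{On Type III$_1$ Factors with Exotic $\tau$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topologies on $\R$ that occur as Connes' $\tau$-invariant of a full factor are shown to be exactly those induced by flows on full type II$_1$ factors. We deduce that the converse of Connes' realization theorem of 1974 is false: there is a full type III$_1$ factor whose $\tau$-invariant admits no non-trivial continuous unitary representation, not even a local one.
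\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a full factor with separable predual, so that $\Out(M)$ is a Polish group. The modular groups of all faithful normal states on $M$ define the same homomorphism $\delta_M:\R\to\Out(M)$, and Connes' invariant $\tau(M)$ is the weakest topology on $\R$ for which $\delta_M$ is continuous. Call a topology on $\R$ \emph{unitary} if it is the weakest one for which some one-parameter unitary group on a separable Hilbert space is strongly continuous. When he introduced the invariant, Connes proved that every Hausdorff unitary topology is the $\tau$-invariant of a full type III$_1$ factor \cite[Theorem 5.2]{Connes}. As far as we know, every $\tau$-invariant computed since then is unitary. This is so for free Araki--Woods factors \cite{Shlyakhtenko,VaesBourbaki} (see \cite{Isono} for their $q$-deformations) and for arbitrary free products \cite[Theorem 3.2]{Ueda}, and it passes to tensor products \cite{HMV}. Marrakchi \cite{MarrakchiAAP} found a full factor whose $\tau$-invariant is not attained by the modular group of any of its states, but that topology is precompact and hence unitary. Most recently Novac and Vaes \cite{NovacVaes}, following \cite{VaesOut}, prescribed the whole pair $(\Out(M),\delta_M)$ within the class of centralizer groups. Those groups embed into unitary groups, so the resulting topologies are again on Connes' list.

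The purpose of this paper is to decide whether that list is complete. For a flow $\alpha$ on a full factor $N$, let $\tau(\alpha)$ be the weakest topology on $\R$ for which $t\mapsto[\alpha_t]\in\Out(N)$ is continuous. We first show that being a modular flow imposes no restriction on this topology (Theorem \ref{T-range}):
\[
\{\tau(M)\mid M\text{ a full factor}\}=\{\tau(\alpha)\mid\alpha\text{ a flow on a full type II$_1$ factor}\}.
\]
In particular, Connes' theorem extends to one-parameter subgroups of $G/K$, where $G$ is a closed subgroup of a unitary group and $K$ is discrete and central (Corollary \ref{C-quotient}). We then answer the question in the negative. There is a full type III$_1$ factor $M$ such that every $\tau(M)$-continuous unitary representation of $\R$ is trivial, and the same holds for representations defined only on a $\tau(M)$-neighborhood of $0$ (Theorem \ref{T-exotic}). Thus $\tau(M)$ is not attained by a state on $M$ or on any other von Neumann algebra, and $\Out(M)$ is not a centralizer group.

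The main tool is the argument by which Ueda computed the $\tau$-invariant of free products \cite[Proposition 3.1]{Ueda}. Unitaries that asymptotically undo a sequence of free product automorphisms almost commute with a Haar unitary in one free component. Popa's asymptotic orthogonality \cite{Popa}, applied to a fixed letter on the left and to its moving image on the right, then forces them to be asymptotically scalar. We run this argument with coefficients in a crossed product. There it locates the unitaries at a definite element of the acting group, and this allows us to trade the modular flow of a free product for an arbitrary flow.

All von Neumann algebras below have separable preduals, and all actions and representations are continuous. We regard the standard form $L^2(M)$ as a bimodule and write $U_\theta$ for the canonical implementation of $\theta\in\Aut(M)$. Convergence in $\Aut(M)$ is strong convergence of the $U_\theta$, so that for unitaries $u_n\in M$,
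\begin{equation}\label{Eq-conv}
\Ad u_n\circ\theta_n\to\Id\iff\|u_nU_{\theta_n}\xi-\xi u_n\|\to0\quad\text{for all }\xi\in L^2(M).
\end{equation}
A factor is full if and only if $\Ad u_n\to\Id$ forces $u_n-c_n1\to0$ strongly for some $c_n\in\T$. In that case $[\theta_n]\to1$ in $\Out(M)$ exactly when \eqref{Eq-conv} holds for some unitaries $u_n$, and so the topologies $\tau(\alpha)$ are determined by their null sequences. See \cite{Connes} for these facts and \cite{Takesaki} for modular theory and crossed products.

\section{Outer Automorphisms of Crossed Products $(N\vt C)\rtimes H$}

Throughout this section we fix
\begin{itemize}
\item a second countable locally compact abelian group $H$;
\item a full factor $N$, finite or of type III and possibly equal to $\C$, with a faithful normal state $\psi$ and a $\psi$-preserving action $\alpha$ of $H$;
\item a von Neumann algebra $B\neq\C$ with a faithful normal state $\varphi$, and an action $\gamma:H\to\Aut(B,\varphi)$ that is a homeomorphism onto its range.
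\end{itemize}
Let $(C,\varphi)$ be the free product of $(B,\varphi)$ and $L(\mathbb Z)$ with its canonical trace, and let $w$ be the generator of $L(\mathbb Z)$. Every $g\in\Aut(B,\varphi)$ extends to $C$ by $g(w)=w$. Put
\[
M:=(N\vt C)\rtimes_{\alpha\otimes\gamma}H,
\]
with embedding $\pi:N\vt C\to M$ and unitaries $\lambda_h$, $h\in H$. Let $\mathcal A$ be the centralizer of $\gamma(H)$ in $\Aut(B,\varphi)$. For $k\in H$ and $g\in\mathcal A$, let $\theta_{k,g}\in\Aut(M)$ be the extension of $\alpha_k\otimes g$ that fixes every $\lambda_h$. Note that $\theta_{h,\gamma_h}=\Ad\lambda_h$.

The dual weight of $\psi\otimes\varphi$ identifies $L^2(M)$ with $L^2(H)\otimes L^2(N)\otimes L^2(C)$. With $\beta=\alpha\otimes\gamma$ the two actions are
\begin{align*}
(\pi(a)\xi)(s)&=\beta_{-s}(a)\xi(s), & (\lambda_h\xi)(s)&=\xi(s-h),\\
(\xi\pi(a))(s)&=\xi(s)a, & (\xi\lambda_h)(s)&=U_{\beta_{-h}}\xi(s-h),
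\end{align*}
and $\theta_{k,g}$ is canonically implemented by $1\otimes U_{\alpha_k}\otimes U_g$. In particular $\theta_{k,g}$ depends continuously on $(k,g)$. The algebra $M$ lies in $\mathcal B:=\mathbf B(L^2(H))\vt N\vt C$, which commutes with the right action of $N\vt C$. Let $\Omega_N$ and $\Omega$ be the vectors representing $\psi$ and $\varphi$, and set $\xi_f:=f\otimes\Omega_N\otimes\Omega$ for $f\in L^2(H)$.

In the next three lemmas we are given automorphisms $\theta_n=\theta_{k_n,g_n}$, with canonical implementations $V_n$, and unitaries $u_n\in M$ such that $\Ad u_n\circ\theta_n\to\Id$. Since $V_n\xi_f=\xi_f$, applying \eqref{Eq-conv} to $\xi_f$ and to $x\xi_f$ gives
\begin{equation}\label{Eq-twist}
\|xu_n\xi_f-u_nV_nx\xi_f\|\to0\qquad(x\in M,\ f\in L^2(H)).
\end{equation}
The vectors $\xi_f\pi(a)$ are total, and $V_n(\xi_f\pi(a))=\xi_f\theta_n(\pi(a))$. Hence, for a bounded sequence $T_n\in\mathcal B$,
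\begin{equation}\label{Eq-sep}
T_n\xi_f\to0\text{ for all }f\quad\Longrightarrow\quad T_n\to0\text{ and }T_nV_n\to0\text{ strongly}.
\end{equation}
Define contractions $z_n:=(\mathrm{id}\otimes\mathrm{id}\otimes\varphi)(u_n)\in\mathbf B(L^2(H))\vt N$. The first lemma is Ueda's argument with coefficients.

\begin{lemma}\label{L-orth}
We have $(u_n-z_n\otimes1)\xi_f\to0$ for every $f\in L^2(H)$.
\end{lemma}
\begin{proof}
The space $L^2(C)$ is the direct sum of $\C\Omega$ and the alternating tensor products of $K_B:=L^2(B)\ominus\C\Omega$ and $K_w:=L^2(L(\mathbb Z))\ominus\C\Omega$. Let $P_0$ be the projection onto $\C\Omega$. For $i,j\in\{B,w\}$, let $P_{ij}$ be the projection onto the sum of the tensor products that begin with $K_i$ and end with $K_j$. These projections act on the third leg of $L^2(M)$. Put $\eta_n:=u_n\xi_f$. As $P_0\eta_n=(z_n\otimes1)\xi_f$, we have to show that $P_{ij}\eta_n\to0$ for all $i,j$.

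Let $W\xi:=\pi(w)\xi\pi(w)^*$. The unitary $\pi(w)$ commutes with $\xi_f$ and is fixed by $\theta_n$, so \eqref{Eq-twist} gives $\|W\eta_n-\eta_n\|\to0$. The range of $L:=P_{BB}+P_{Bw}$ is invariant under right multiplication by $w^{\pm1}$. Thus, for $l\geq1$, the operator $W^l$ maps it into the span of the words that begin with $w^l$ followed by a letter from $K_B$. The projections $W^lLW^{-l}$ are therefore mutually orthogonal, and
\[
m\limsup_n\|L\eta_n\|^2=\limsup_n\sum_{l=1}^m\|W^lLW^{-l}\eta_n\|^2\leq\|f\|^2
\]
for every $m$. So $L\eta_n\to0$. The same reasoning applies to the last letter, whence
\begin{equation}\label{Eq-ends}
(1-P_0-P_{ww})u_n\xi_f\to0\qquad(f\in L^2(H)).
\end{equation}

Fix a non-zero $y\in B^\circ:=\ker\varphi|_B$. At the point $s$, the operator $\pi(y)$ acts as $\gamma_{-s}(y)\in B^\circ$. It maps the range of $P_0$ into that of $P_{BB}$. It maps the range of $P_{ww}$ into that of $P_{Bw}$, multiplying norms by $\|y\Omega\|$. By \eqref{Eq-ends},
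\[
\|P_{Bw}\pi(y)\eta_n\|=\|y\Omega\|\,\|P_{ww}\eta_n\|+o(1).
\]
On the other hand, $\pi(y)\xi_f$ lies in $L^2(H)\otimes\Omega_N\otimes K_B$, which is the closed span of the vectors $\xi_{f'}\pi(b)$ with $f'\in L^2(H)$ and $b\in B^\circ$. For such a vector,
\[
u_nV_n(\xi_{f'}\pi(b))=(u_n\xi_{f'})\pi(g_n(b)).
\]
Right multiplication by $g_n(b)\in B^\circ$ maps the range of $P_0+P_{ww}$ into that of $P_{BB}+P_{wB}$. So \eqref{Eq-ends}, applied to $f'$, shows that $P_{Bw}u_nV_n(\xi_{f'}\pi(b))\to0$. By approximation, $P_{Bw}u_nV_n\pi(y)\xi_f\to0$. Now \eqref{Eq-twist} with $x=\pi(y)$ yields $P_{ww}\eta_n\to0$.
\end{proof}

Choose a dense sequence $(v_j)_{j\geq1}$ in the unit sphere of the positive cone of $L^2(B)$, and put
\[
\Phi(g):=\sum_j2^{-j}\langle U_gv_j,v_j\rangle\in[0,1]\qquad(g\in\Aut(B,\varphi)).
\]
This function is continuous, and a sequence in $\Aut(B,\varphi)$ tends to $\Id$ if and only if $\Phi$ tends to $1$ along it. For $g\in\mathcal A$, let $m_g$ be multiplication by $s\mapsto\Phi(\gamma_sg)$ on the leg $L^2(H)$. Write $\zeta_f:=f\otimes\Omega_N$.

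\begin{lemma}\label{L-loc}
We have $\|m_{g_n}z_n\zeta_f-z_nm_{\Id}\zeta_f\|\to0$ for every $f$. Moreover, there are $h_n\in H$ with $\gamma_{h_n}g_n\to\Id$.
\end{lemma}
\begin{proof}
For $v\in L^2(B)$ define $R_v:L^2(H)\otimes L^2(N)\to L^2(M)$ by $(R_v\zeta)(s)=\zeta(s)\otimes U_{\gamma_{-s}}v$. Then $\|R_v\|=\|v\|$ and $\pi(b)(\zeta\otimes\Omega)=R_{b\Omega}\zeta$ for $b\in B$. Take $x=\pi(b)$ in \eqref{Eq-twist}. By Lemma \ref{L-orth} and \eqref{Eq-sep} we may replace $u_n$ by $z_n\otimes1$ in both terms. This gives
\[
\|R_vz_n\zeta_f-(z_n\otimes1)R_{U_{g_n}v}\zeta_f\|\to0
\]
for $v=b\Omega$, and by density for every $v\in L^2(B)$. Let $v=v_j$ and pair the third leg with the unit vector $U_{g_n}v_j$. The two operators $R_v$ and $R_{U_{g_n}v}$ become multiplication by
\[
\langle U_{\gamma_{-s}}v_j,U_{g_n}v_j\rangle=\langle U_{\gamma_sg_n}v_j,v_j\rangle
\quad\text{and}\quad
\langle U_{\gamma_{-s}g_n}v_j,U_{g_n}v_j\rangle=\langle U_{\gamma_s}v_j,v_j\rangle,
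\]
respectively. Here we used that these numbers are real and that $g_n$ commutes with $\gamma_s$. Summing over $j$ with weights $2^{-j}$ proves the first assertion.

By Lemma \ref{L-orth}, $\|z_nm_{\Id}\zeta_f\|\to\|m_{\Id}f\|$. Hence $\liminf_n\|m_{g_n}\|\geq\|m_{\Id}\|=1$. This says that $\sup_s\Phi(\gamma_sg_n)\to1$, which is the second assertion.
\end{proof}

The next lemma is a sequential relative of Tomatsu's description of ultrapowers of crossed products \cite{Tomatsu}.

\begin{lemma}\label{L-base}
Suppose that $g_n=\Id$ for all $n$. Then there are unitaries $y_n\in N$ such that $u_n-\pi(y_n)\to0$ strongly, $\Ad y_n\circ\alpha_{k_n}\to\Id$ in $\Aut(N)$, and $\alpha_h(y_n)-y_n\to0$ strongly for every $h\in H$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of all $T\in\mathbf B(L^2(H))$, acting on the first leg, such that $(u_nT-Tu_n)\xi_f\to0$ for every $f$. Since $T\xi_f=\xi_{Tf}$, this is a norm closed unital algebra. It contains $m_{\Id}$ by Lemmas \ref{L-orth} and \ref{L-loc}, and it contains every $\lambda_h$ by \eqref{Eq-twist}.

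As $\gamma$ is a homeomorphism onto its range, the continuous functions of $m_{\Id}$ include multiplications by real functions that equal $1$ at $0$ and are supported in an arbitrarily small neighborhood of $0$. Their translates lie in $\mathcal D$ too, so $C_0(H)\subseteq\mathcal D$ by the Stone--Weierstrass theorem. By dominated convergence $\mathcal D$ also contains all convolutions by $L^1$-functions. Therefore $\mathcal D$ contains all compact operators.

Fix a unit vector $f_0\in L^2(H)$ with vector state $\omega_0$, and define contractions $x_n:=(\omega_0\otimes\mathrm{id}\otimes\varphi)(u_n)\in N$. For $T=\langle\,\cdot\,,f_0\rangle f\in\mathcal D$ we obtain
\[
u_n\xi_f=u_nT\xi_{f_0}=T(z_n\otimes1)\xi_{f_0}+o(1)=f\otimes x_n\Omega_N\otimes\Omega+o(1).
\]
Thus $(u_n-1\otimes x_n\otimes1)\xi_f\to0$. The inverses $\Ad(\theta_n^{-1}(u_n^*))\circ\theta_n^{-1}$ also tend to $\Id$, and the element of $N$ attached to $\theta_n^{-1}(u_n^*)$ is $\alpha_{-k_n}(x_n^*)$. The same argument gives $V_n^*(u_n^*-1\otimes x_n^*\otimes1)V_n\xi_f\to0$. Since $V_n\xi_f=\xi_f$, it follows from \eqref{Eq-sep} that $u_n-1\otimes x_n\otimes1\to0$ $*$-strongly.

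In particular $\psi(1-x_n^*x_n)\to0$ and $\psi(1-x_nx_n^*)\to0$. So the polar part $r_n$ of $x_n$ satisfies $r_n-x_n\to0$ $*$-strongly, and $\psi(1-r_n^*r_n)+\psi(1-r_nr_n^*)\to0$. If $N$ is finite, the projections $1-r_n^*r_n$ and $1-r_nr_n^*$ are equivalent. If $N$ is of type III, they become so after replacing $r_n$ by $r_n(1-e_n)$, where $0\neq e_n\leq r_n^*r_n$ is a projection with $\psi(e_n+r_ne_nr_n^*)<1/n$. In either case we can extend $r_n$ to a unitary $y_n$, and then
\begin{equation}\label{Eq-yn}
u_n-1\otimes y_n\otimes1\to0\quad\text{$*$-strongly}.
\end{equation}

Conjugate \eqref{Eq-yn} by right multiplication by $\lambda_{-h}$. This fixes $u_n$ and replaces $y_n$ by $\alpha_h(y_n)$. Hence $\alpha_h(y_n)-y_n\to0$ $*$-strongly for every $h$. By dominated convergence $\pi(y_n)-1\otimes y_n\otimes1\to0$ $*$-strongly, and therefore $u_n-\pi(y_n)\to0$ $*$-strongly. Combining this with \eqref{Eq-conv}, \eqref{Eq-sep} and \eqref{Eq-yn}, we get
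\[
\|(1\otimes y_n\otimes1)V_n\xi-\xi\pi(y_n)\|\to0\qquad(\xi\in L^2(M)).
\]
For $\xi=f_0\otimes\zeta\otimes\Omega$ this reads $\|y_nU_{\alpha_{k_n}}\zeta-\zeta y_n\|\to0$. So $\Ad y_n\circ\alpha_{k_n}\to\Id$.
\end{proof}

Fullness of crossed products was studied by Jones \cite{Jones} for discrete groups, by Tomatsu and Ueda \cite{TomatsuUeda} and Marrakchi \cite{MarrakchiGap} for continuous cores, and by Marrakchi and Vaes \cite{MarrakchiVaes} for locally compact groups. The fullness assertion below can also be obtained from those works. What we need in addition is the description of convergence in $\Out(M)$.

\begin{proposition}\label{P-out}
The algebra $M$ is a full factor. For a sequence $g_n\in\mathcal A$, we have $[\theta_{0,g_n}]\to1$ in $\Out(M)$ if and only if there are $h_n\in H$ and unitaries $y_n\in N$ such that
\begin{itemize}
\item[(a)] $\gamma_{h_n}g_n\to\Id$ in $\Aut(B)$;
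\item[(b)] $\Ad y_n\circ\alpha_{h_n}\to\Id$ in $\Aut(N)$;
\item[(c)] $\alpha_h(y_n)-y_n\to0$ strongly for every $h\in H$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $\Ad u_n\to\Id$. Lemma \ref{L-base} with $k_n=0$, together with the fullness of $N$, shows that $u_n-c_n1\to0$ strongly for some $c_n\in\T$. For constant sequences this says that $M$ is a factor, and in general it says that $M$ is full.

For all $h_n\in H$ we have
\begin{equation}\label{Eq-split}
\theta_{0,g_n}=\Ad\lambda_{-h_n}\circ\theta_{h_n,\Id}\circ\theta_{0,\gamma_{h_n}g_n}.
\end{equation}
If $\Ad u_n\circ\theta_{0,g_n}\to\Id$, then Lemma \ref{L-loc} provides $h_n$ satisfying (a). By \eqref{Eq-split}, $\Ad(u_n\lambda_{-h_n})\circ\theta_{h_n,\Id}\to\Id$, and Lemma \ref{L-base} gives (b) and (c).

Conversely, assume (a)--(c). For $\xi=f\otimes\Omega_Nx\otimes v$ with $x\in N$ and $\|v\|=1$,
\[
\|\pi(y_n)U_{\theta_{h_n,\Id}}\xi-\xi\pi(y_n)\|^2=\int_H|f(s)|^2\,\|\alpha_{-s}(y_n)\Omega_N\alpha_{h_n}(x)-\Omega_Nxy_n\|^2\,ds.
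\]
The integrand tends to $0$ pointwise by (b) and (c), so the integral tends to $0$. Such vectors $\xi$ are total, whence $[\theta_{h_n,\Id}]\to1$. Now (a) and \eqref{Eq-split} give $[\theta_{0,g_n}]\to1$.
\end{proof}

\section{$\tau$-invariants and Flows on Type II$_1$ Factors}

We shall use the following theorem of Houdayer, Marrakchi and Verraedt \cite[Theorem A and Corollary B]{HMV}: if $N_1$ and $N_2$ are full factors, then $N_1\vt N_2$ is full, and the natural map $\Out(N_1)\times\Out(N_2)\to\Out(N_1\vt N_2)$ is a homeomorphism onto its range.

Let us apply \S2 with $H=\R$ and $B=L^\infty[0,1]\otimes M_2(\C)$, where
\[
\varphi(b)=\int_0^1\frac{b_{11}(x)+e^xb_{22}(x)}{1+e^x}\,dx,\qquad\gamma_t=\sigma_t^\varphi.
\]
The automorphism $\gamma_t$ multiplies the matrix unit $e_{21}$ by the function $e^{itx}$. So $\gamma_{t_n}\to\Id$ implies $\int_0^1e^{it_nx}\,dx\to1$, and hence $t_n\to0$. Thus $\gamma$ is a homeomorphism onto its range. Its extension to $C$ is the modular group of the free product state. For any $(N,\psi,\alpha)$ as in \S2 we obtain a full factor $M=(N\vt C)\rtimes\R$ with the flow $\theta_t:=\theta_{0,\gamma_t}$. This way of moving a flow from one tensor factor to another is close in spirit to the construction of almost periodic outer modular flows in \cite{MarrakchiAAP}.

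\begin{lemma}\label{L-transfer}
Assume that $\alpha$ has the following property:
\begin{itemize}
\item[$(*)$] whenever $t_n\to0$ in $\tau(\alpha)$, there are unitaries $y_n\in N$ with $\Ad y_n\circ\alpha_{t_n}\to\Id$ and $\alpha_h(y_n)-y_n\to0$ strongly for every $h\in\R$.
\end{itemize}
Then $\tau(\theta)=\tau(\alpha)$.
\end{lemma}
\begin{proof}
If $t_n\to0$ in $\tau(\alpha)$, then so does $h_n:=-t_n$, and conditions (a)--(c) of Proposition \ref{P-out} hold for $g_n=\gamma_{t_n}$. So $t_n\to0$ in $\tau(\theta)$. Conversely, let $t_n\to0$ in $\tau(\theta)$. The same proposition gives $h_n$ such that $t_n+h_n\to0$ in the usual topology and $h_n\to0$ in $\tau(\alpha)$. Since $\tau(\alpha)$ is a group topology weaker than the usual one, $t_n\to0$ in $\tau(\alpha)$.
\end{proof}

We can now identify the range of the $\tau$-invariant.

\begin{theorem}\label{T-range}
For a topology $\mathcal T$ on $\R$ the following are equivalent:
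\begin{itemize}
\item[(i)] $\mathcal T=\tau(M)$ for some full factor $M$;
\item[(ii)] $\mathcal T=\tau(\alpha)$ for some flow $\alpha$ on a full type II$_1$ factor.
\end{itemize}
The factor in {\rm(i)} is of type III$_1$ whenever $\mathcal T$ is Hausdorff.
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i). Let $\alpha^0$ be a flow on a full type II$_1$ factor $N_0$ with $\tau(\alpha^0)=\mathcal T$. Let $N:=N_0\vt\overline{N_0}$ and $\alpha:=\alpha^0\otimes\overline{\alpha^0}$, where the bar denotes the complex conjugate, and let $\psi$ be the trace. By the theorem quoted above, $N$ is full and $\tau(\alpha)=\mathcal T$.

We check $(*)$. Let $t_n\to0$ in $\mathcal T$, and choose unitaries $x_n\in N_0$ such that $\rho_n:=\Ad x_n\circ\alpha^0_{t_n}\to\Id$. For fixed $h$,
\[
\Ad(\alpha^0_h(x_n)x_n^*)=\alpha_h^0\circ\rho_n\circ\alpha^0_{-h}\circ\rho_n^{-1}\to\Id.
\]
By fullness, $\|\alpha_h^0(x_n)-c_nx_n\|_2\to0$ for some $c_n\in\T$. These scalars cancel in $y_n:=x_n\otimes\overline{x_n}$, so that $\|\alpha_h(y_n)-y_n\|_2\to0$. Also $\Ad y_n\circ\alpha_{t_n}=\rho_n\otimes\overline{\rho_n}\to\Id$. Thus $(*)$ holds.

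The modular group of the dual weight on $M$ fixes every $\lambda_h$ and restricts to $\sigma^\psi\otimes\gamma=\Id\otimes\gamma$ on $N\vt C$. It is therefore $\theta$, and $\tau(M)=\mathcal T$ by Lemma \ref{L-transfer}.

(i) $\Rightarrow$ (ii). Let $\mathcal T=\tau(N)$ with $N$ full. If $N$ is semifinite, the trivial flow on $L(\mathbb F_2)$ will do. So let $N$ be of type III, choose a faithful normal state $\psi$, and take $\alpha=\sigma^\psi$. If $\Ad y_n\circ\alpha_{t_n}\to\Id$, then \eqref{Eq-conv} gives
\[
\|(1-\Delta_\psi^{1/2})y_n\Omega_N\|=\|y_n\Omega_N-\Omega_Ny_n\|\to0.
\]
By the spectral theorem, $\|(1-\Delta_\psi^{ih})y_n\Omega_N\|\to0$ for every $h$. So $(*)$ holds and $\tau(\theta)=\mathcal T$.

This time $M$ is the continuous core of $N\vt C$. It is an infinite semifinite factor, and $\lambda(\R)''$ contains a non-zero projection $p$ that is finite in $M$. This projection is fixed by $\theta$. Choose matrix units $(e_{ij})_{i,j\geq1}$ in $M$ with $e_{11}=p$ and $\sum_ie_{ii}=1$, so that $M=pMp\vt\mathbf B(\ell^2)$. The tensor factor $pMp$ of the full factor $M$ is full. The unitary $u_t:=\sum_ie_{i1}\theta_t(e_{1i})$ satisfies $\Ad u_t\circ\theta_t=\theta_t|_{pMp}\otimes\Id$. By the theorem quoted above, $\tau(\theta|_{pMp})=\tau(\theta)=\mathcal T$. Since $N$ is of type III, $\mathcal T$ is not the trivial topology. Hence the finite factor $pMp$ has an outer automorphism and is of type II$_1$.

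Finally, if $\tau(M)$ is Hausdorff, then $\delta_M$ is injective. So $M$ is neither semifinite nor of type III$_\lambda$ with $0<\lambda<1$. A full factor is never of type III$_0$ \cite{Connes}, and so $M$ is of type III$_1$.
\end{proof}

Connes' realization theorem is the case $K=\{1\}$ of the next corollary.

\begin{corollary}\label{C-quotient}
Let $G$ be a closed subgroup of the unitary group of a separable Hilbert space, and let $K$ be a discrete central subgroup of $G$. Then $G/K$ is isomorphic to a closed subgroup of the outer automorphism group of a full type II$_1$ factor. For every continuous homomorphism $\iota:\R\to G/K$, the weakest topology making $\iota$ continuous is the $\tau$-invariant of a full factor.
\end{corollary}
\begin{proof}
The Gaussian construction embeds $G$, as a topological group, into $\Aut(B,\varphi)$ for a diffuse abelian algebra $B$. Apply \S2 to this $B$ with $N=\C$ and $H=K$. Then $G\subseteq\mathcal A$, and $M=C\rtimes K$ is a full type II$_1$ factor. By Proposition \ref{P-out}, $[\theta_{0,g_n}]\to1$ if and only if $g_nK\to K$ in $G/K$. So $G/K$ embeds into $\Out(M)$, and the image is closed because $G/K$ is Polish. Since $G\to G/K$ is a local isomorphism, $\iota$ lifts to a one-parameter subgroup $(g_t)$ of $G$. It remains to apply Theorem \ref{T-range} to the flow $t\mapsto\theta_{0,g_t}$.
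\end{proof}

\section{Exotic $\tau$-invariants}

A topological group is called \emph{exotic} if it has no non-trivial unitary representation. The first abelian examples are due to Herer and Christensen \cite{HererChristensen}. Banaszczyk \cite{Banaszczyk} found exotic quotients of Hilbert space by discrete subgroups, and these are covered by Corollary \ref{C-quotient}. Such groups are still locally isomorphic to subgroups of unitary groups, and we shall do without even that. A \emph{local representation} of a topological group is a strongly continuous map $\rho$ from a symmetric open neighborhood $\mathcal U$ of the identity into a unitary group, such that $\rho(gh)=\rho(g)\rho(h)$ whenever $g,h,gh\in\mathcal U$. It is \emph{trivial} if it equals $1$ on some neighborhood of the identity. A connected group with only trivial local representations is exotic.

Let $\mathbb F_r=\langle a_1,\dots,a_r\rangle$, $2\leq r<\infty$, and fix a free, strongly ergodic, probability measure preserving action $\mathbb F_r\curvearrowright(X,\mu)$, for instance a Bernoulli shift. After discarding a null set we may assume that the action is Borel and free at every point. Put $E:=X\times\{1,\dots,r\}$, with its natural probability measure $\nu$, and think of $(x,i)$ as an edge from $x$ to $a_ix$. These edges make $X$ into a forest. Let $Z:=L^0(E,\T)$ be the Polish group of $\T$-valued measurable functions, with the metric $\|c-c'\|_1$. For $f\in L^0(X,\T)$ define $\partial f\in Z$ by $\partial f(x,i)=f(a_ix)\overline{f(x)}$. The quotient
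\[
H^1:=Z/\partial L^0(X,\T)
\]
is the first cohomology group of the action. For measurable $S\subseteq E$, let $Z_S$ be the subgroup of functions equal to $1$ outside $S$.

The next lemma could be deduced from Solecki's classification of the representations of $Z$ \cite{Solecki}. We give a direct proof, modelled on the Fourier-analytic treatment of quotients of the Hamming cube by Khot and Naor \cite{KhotNaor}.

\begin{lemma}\label{L-exotic}
A unitary representation $\rho$ of $Z$ with $\rho(\partial f)=1$ for all $f$ is trivial.
\end{lemma}
\begin{proof}
Suppose not. Passing to the orthogonal complement of the invariant vectors, we may assume that $\rho$ has no non-zero invariant vector. Fix a unit vector $\xi$. Let $Q_S$ be the projection onto the $Z_S$-invariant vectors. These projections lie in the abelian algebra $\rho(Z)''$, and they satisfy $Q_{S\cup S'}=Q_SQ_{S'}$ and $Q_E=0$. Choose $0<\delta<1$ such that $\|\rho(c)\xi-\xi\|\leq1/2$ whenever $c\in Z_S$ and $\nu(S)\leq\delta$. As $Q_S\xi$ lies in the closed convex hull of $\rho(Z_S)\xi$,
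\begin{equation}\label{Eq-small}
\|Q_S\xi\|^2\geq3/4\qquad\text{if }\nu(S)\leq\delta.
\end{equation}

Fix an integer $R\geq2$. A Borel graph of bounded degree has a Borel coloring with finitely many colors \cite{KST}. Hence there is a Borel partition $E=F_1\sqcup\dots\sqcup F_m$ such that the edges of any simple path of length $R$ lie in $R$ different pieces. For $J\subseteq\{1,\dots,m\}$ put
\[
F_J:=\bigcup_{j\in J}F_j,\qquad\Pi_J:=\prod_{j\in J}(1-Q_{F_j})\prod_{j\notin J}Q_{F_j}.
\]
The $\Pi_J$ are mutually orthogonal projections with sum $1$.

If $|J|<R$, then $F_J$ contains no simple path of length $R$, so the components of the graph $(X,F_J)$ are finite trees. Choose a root in each of them in a Borel way. Given $c\in Z$, we can then solve $\partial f=c$ on $F_J$, starting from $f=1$ at the roots. Thus $Z$ is generated by $Z_{E\setminus F_J}$ and the functions $\partial f$. It follows that $\Pi_J\leq Q_{E\setminus F_J}=Q_E=0$.

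Now choose a random set $I\subseteq\{1,\dots,m\}$, including each index independently with probability $p:=\delta/4$. Since $Q_{F_I}=\sum_{J\cap I=\emptyset}\Pi_J$,
\[
\mathbb E\,\|Q_{F_I}\xi\|^2=\sum_J(1-p)^{|J|}\|\Pi_J\xi\|^2\leq(1-p)^R.
\]
On the other hand $\mathbb E\,\nu(F_I)=p$, so $\nu(F_I)\leq\delta$ with probability at least $3/4$. By \eqref{Eq-small} the same expectation is at least $9/16$. As $p$ does not depend on $R$, this is absurd for large $R$.
\end{proof}

Let $N_X:=L^\infty(X)\rtimes\mathbb F_r$, with canonical unitaries $u_g$. It is a full type II$_1$ factor by Choda's theorem \cite{Choda}, because the action is strongly ergodic and $\mathbb F_r$ is not inner amenable. Each $c\in Z$ defines an automorphism $\alpha_c$ that fixes $L^\infty(X)$ pointwise and sends $u_{a_i}$ to $u_{a_i}c(\,\cdot\,,i)$. The map $c\mapsto\alpha_c$ is a continuous homomorphism, and $\alpha_{\partial f}=\Ad f$. Put $q(c):=[\alpha_c]\in\Out(N_X)$. The embedding in the next proposition is standard, and we include its short proof.

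\begin{proposition}\label{P-H1}
The map $q$ identifies $H^1$ with a non-trivial closed subgroup of $\Out(N_X)$. Every local representation of $H^1$ is trivial.
\end{proposition}
\begin{proof}
Since $L^\infty(X)$ is maximal abelian, $\ker q=\partial L^0(X,\T)$. A constant $z\in\T$ belongs to this kernel only if it is an eigenvalue of $a_1$ on $L^2(X)$, and there are only countably many eigenvalues. So $H^1$ is non-trivial.

Suppose that $\Ad v_n\circ\alpha_{c_n}\to\Id$, and let $\eta_n(g)$ be the $2$-norm of the $g$-th Fourier coefficient of the unitary $v_n$. Comparing Fourier coefficients in $\|v_n\alpha_{c_n}(u_{a_i})-u_{a_i}v_n\|_2\to0$ gives
\[
\sum_g|\eta_n(g)-\eta_n(a_i^{-1}ga_i)|^2\to0\qquad(i=1,\dots,r).
\]
As $\mathbb F_r$ is not inner amenable, $\eta_n(e)\to1$. Hence $\|v_n-f_n\|_2\to0$ for some unitaries $f_n\in L^\infty(X)$, and then $(\partial f_n)c_n\to1$ in $Z$. So $q$ induces a topological embedding of the Polish group $H^1$, whose image is necessarily closed.

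Let $\rho$ be a local representation of $H^1$. For small $\varepsilon>0$, the map $\rho\circ q$ is a local representation of $Z$ on the ball $\mathcal O:=\{c\mid\|c-1\|_1<\varepsilon\}$. Partition $E$ into sets $E_1,\dots,E_l$ of measure less than $\varepsilon/4$, and write each $c\in Z$ as $c_1\cdots c_l$ with $c_i\in Z_{E_i}$. All the groups $Z_{E_i\cup E_j}$ lie in $\mathcal O$. Therefore
\[
\tilde\rho(c):=\rho(q(c_1))\cdots\rho(q(c_l))
\]
defines a unitary representation of $Z$. It agrees with $\rho\circ q$ on $\mathcal O$, because the partial products $c_1\cdots c_i$ of an element of $\mathcal O$ stay in $\mathcal O$. The homomorphism $\tilde\rho\circ\partial$ is thus trivial near the identity of the connected group $L^0(X,\T)$, and hence trivial. By Lemma \ref{L-exotic}, $\tilde\rho$ is trivial. So $\rho=1$ on the neighborhood $q(\mathcal O)$ of the identity in $H^1$.
\end{proof}

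This brings us to the main result.

\begin{theorem}\label{T-exotic}
There is a full type III$_1$ factor $M$ such that every local representation of $(\R,\tau(M))$ is trivial. In particular, every $\tau(M)$-continuous unitary representation of $\R$ is trivial, and $\tau(M)$ is not unitary. The closure of $\delta_M(\R)$ in $\Out(M)$ is isomorphic to $H^1$.
\end{theorem}
\begin{proof}
For $c\in Z$ and $\varepsilon>0$, consider the set of all $b\in L^0(E,\R)$ such that $\|e^{itb}-c\|_1<\varepsilon$ for some $t\in\R$. It is open for convergence in measure. It is also dense. Indeed, any element of $L^0(E,\R)$ can be approximated by a step function with rationally independent values, on a finite partition so fine that $c$ is $\varepsilon/2$-close to a $\T$-valued step function on it, and Kronecker's theorem applies to such a step function. By the Baire category theorem and the separability of $Z$, there is $b\in L^0(E,\R)$ such that $\{e^{itb}\mid t\in\R\}$ is dense in $Z$.

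Consider the flow $\alpha_t:=\alpha_{e^{itb}}$ on $N_X$. The homomorphism $\iota(t):=q(e^{itb})$ has dense range in $H^1$, and $\tau(\alpha)$ is the topology induced by $\iota$. If $\iota$ had a non-zero kernel, its range would be compact, and $H^1$ would be trivial or a circle. Both are excluded by Proposition \ref{P-H1}. So $\tau(\alpha)$ is Hausdorff, and Theorem \ref{T-range} provides a full type III$_1$ factor $M$ with $\tau(M)=\tau(\alpha)$. The Polish groups $\overline{\delta_M(\R)}$ and $H^1$ are both completions of $(\R,\tau(M))$, hence isomorphic.

Let $\rho$ be a local representation of $(\R,\tau(M))$, defined on $\iota^{-1}(\mathcal U)$ for a symmetric open neighborhood $\mathcal U$ of the identity in $H^1$. If $s$, $t$ and $s-t$ lie in its domain, then
\[
\|\rho(s)\xi-\rho(t)\xi\|=\|\rho(s-t)\xi-\xi\|
\]
for every vector $\xi$. Hence $\rho(t_n)$ converges strongly whenever $\iota(t_n)$ converges to a point of $\mathcal U$, and the limit depends continuously on that point alone. So does $\rho(-t_n)=\rho(t_n)^*$, and the limit is therefore unitary. Since $\mathcal U$ is open, the extension of $\rho$ obtained in this way is a local representation of $H^1$. By Proposition \ref{P-H1} it is trivial, and so is $\rho$. Finally, $(\R,\tau(M))$ is connected, being a continuous image of $\R$. It is therefore exotic, and an exotic Hausdorff topology on $\R$ is not unitary.
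\end{proof}

Marrakchi \cite{MarrakchiAAP} proved that when $\tau(M)$ is precompact, an almost periodic state exists at least on the tensor product of $M$ with the hyperfinite II$_1$ factor. The first assertion below shows that no statement of this kind holds for general $\tau$-invariants.

\begin{corollary}\label{C-exotic}
Let $M$ be as in Theorem \ref{T-exotic}.
\begin{itemize}
\item[(1)] If $\chi$ is a faithful normal state on any von Neumann algebra and $t\mapsto\sigma_t^\chi$ is $\tau(M)$-continuous, then $\chi$ is a trace.
\item[(2)] $M$ is not isomorphic to the diffuse factor summand of a free product $(M_1,\varphi_1)\star(M_2,\varphi_2)$ with $M_1\neq\C\neq M_2$.
\item[(3)] Neither $\Out(M)$ nor $\Out(N_X)$ has a faithful unitary representation. In particular, these are not centralizer groups in the sense of \cite{VaesOut,NovacVaes}.
\end{itemize}
\end{corollary}
\begin{proof}
In (1), the representation $t\mapsto\Delta_\chi^{it}$ is $\tau(M)$-continuous and hence trivial. In (2), the $\tau$-invariant of that summand is the weakest topology making $\sigma^{\varphi_1}$ and $\sigma^{\varphi_2}$ continuous \cite[Theorem 3.2]{Ueda}. By (1) both states would be traces, and $M$ would be finite. In (3), both groups contain the non-trivial exotic group $H^1$. A centralizer group is a group of state-preserving automorphisms of a von Neumann algebra, so it acts faithfully on the standard Hilbert space.
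\end{proof}

\section{Concluding Remarks}

For full factors with separable predual we have shown that
\begin{itemize}
\item modular flows produce the same topologies on $\R$ as arbitrary flows on type II$_1$ factors (Theorem \ref{T-range});
\item these include all topologies induced by one-parameter subgroups of quotients of closed subgroups of unitary groups by discrete central subgroups (Corollary \ref{C-quotient});
\item a $\tau$-invariant need not come from a unitary representation, even locally (Theorem \ref{T-exotic});
\item an outer automorphism group need not embed into a unitary group, in type II$_1$ or in type III$_1$ (Corollary \ref{C-exotic}).
\end{itemize}

The topologies of Corollary \ref{C-quotient} are determined near $0$ by a local representation, so Theorem \ref{T-exotic} shows that they do not exhaust the range of $\tau$ either. Theorem \ref{T-range} describes that range in terms of tracial data. It does not give a criterion involving the topology alone, and we do not have one. Also, we have computed only the closure of $\delta_M(\R)$ and not the whole of $\Out(M)$. It would be interesting to know whether the rigidity methods of \cite{NovacVaes} can produce a full type III$_1$ factor whose entire outer automorphism group is $H^1$.

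\end{document}
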